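\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{claim*}{Claim}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Upper bound theorems for flag spheres with any number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag upper bound conjecture predicts that the balanced join of $r$ cycles has the most faces among flag spheres of dimension $2r-1$ with $n$ vertices. We prove a sharp upper bound on all face numbers, valid for all $r$ and $n$, in which $n/2r$ is replaced by the fractional number of facets needed to cover the vertices. For $r\mid n$ this confirms the conjecture, with uniqueness, for spheres whose vertices can be covered evenly, such as the vertex-transitive ones. For arbitrary flag spheres we obtain a sharp form of Nikulin's inequality, and the conjectured bound with $n$ replaced by $(1+o(1))n$ as $n/r\to\infty$, uniformly in $r$. The full conjecture is not proved.
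\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is \emph{flag} if its faces are the cliques of its graph. The face numbers of flag spheres have been studied intensively since the conjectures of Charney and Davis \cite{CD} and Gal \cite{Gal}, which concern lower bounds. This paper is about upper bounds.

For $n\ge 4r$ let $\J_r(n)$ be the join of $r$ cycles whose lengths are as equal as possible and sum to $n$. The \emph{flag upper bound conjecture} of Nevo and Petersen \cite{NP} and Lutz and Nevo \cite{LN}, in its form for face numbers, says that $f_i(\Delta)\le f_i(\J_r(n))$ for every flag homology $(2r-1)$-sphere $\Delta$ with $n$ vertices. Adamaszek and Hladk\'y \cite{AH} proved it, for homology manifolds as well, when $n$ exceeds a threshold of tower type in the dimension. They asked for a proof without the threshold. Here we give bounds that need no threshold depending on $r$.

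For a real number $b$ define $\varphi_i(r,b)$ by
\[
\bigl(1+bx+bx^2\bigr)^r=\sum_i\varphi_i(r,b)\,x^{i+1}.
\]
If $b\ge4$ is an integer then $\varphi_i(r,b)=f_i(\J_r(rb))$. The \emph{covering number} $\tau^*(\Delta)$ is the least total weight of a nonnegative weighting of the facets in which the facets through each vertex have total weight at least $1$. In dimension $2r-1$ we have $\tau^*(\Delta)\ge n/2r$, and we call $\Delta$ \emph{evenly covered} if equality holds.

\begin{thm}[Main theorem]\label{thm:main}
Let $\Delta$ be a flag homology sphere of dimension $2r-1\geq 3$ over any field, and let $b=2\tau^*(\Delta)$. Then
\[
f_i(\Delta)\le\varphi_i(r,b)\qquad\text{for }1\le i\le 2r-1 .
\]
Equality holds for some such $i$ if and only if $b$ is an integer and $\Delta\cong\J_r(rb)$.
\end{thm}

If every vertex lies in at least $t$ facets, then weight $1/t$ on each facet shows that $\tau^*(\Delta)\le f_{2r-1}(\Delta)/t$. This gives the following.

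\begin{cor}\label{cor:main}
Let $\Delta$ be as in Theorem~\ref{thm:main}, with $n$ vertices.
\begin{enumerate}
\item If $\Delta$ is evenly covered, then $f_i(\Delta)\le\varphi_i(r,n/r)$ for $1\le i\le 2r-1$, with equality only when $r\mid n$ and $\Delta\cong\J_r(n)$. This applies when all vertices lie in the same number of facets, and when the vertex set can be partitioned into facets.
\item Some vertex of $\Delta$ lies in at most $2f_{2r-1}(\Delta)^{1-1/r}$ facets.
\end{enumerate}
\end{cor}

The conjectured bound $f_{2r-1}\le(n/r)^r$ is equivalent to part (2) with the average vertex in place of some vertex.

The next two results make no covering assumption. Nikulin's inequality \cite{Nik} implies that the average number of sides of a $2$-face of a simple $2r$-polytope is less than $2(2r-1)/(r-1)$. Dually, these are the lengths of the links of faces of codimension two. For flag spheres the extremal example is again the join of cycles.

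\begin{thm}\label{thm:nikulin}
Every flag homology sphere $\Delta$ of dimension $2r-1\ge3$ with $n$ vertices satisfies
\[
f_{2r-3}(\Delta)\ \ge\ \Bigl(\binom r2+\frac{r^2}{n}\Bigr)f_{2r-1}(\Delta).
\]
Equivalently, the links of the faces of codimension two have average length at most $\frac{2(2r-1)n}{(r-1)n+2r}$. Equality holds if and only if $r\mid n$ and $\Delta\cong\J_r(n)$.
\end{thm}

\begin{thm}\label{thm:uniform}
Let $r\ge1$ and $b=n/r>16$. Put $\varepsilon=4/\sqrt b$ and
\[
\lambda=\varepsilon^{-\varepsilon/(1-\varepsilon)}=1+O\Bigl(\frac{\log b}{\sqrt b}\Bigr),\qquad n'=r\lceil\lambda b\rceil .
\]
Let $M$ be a flag complex with $n$ vertices. If $M$ is a homology $(2r-1)$-manifold, then $f_i(M)\le f_i(\J_r(n'))$ for all $i$. If $M$ is a homology $2r$-sphere, then $f_i(M)\le f_i(S^0*\J_r(n'))$ for all $i$.
\end{thm}

The error term depends only on $n/r$. So the flag upper bound conjecture and its even-dimensional companion from \cite{AH} hold up to a factor $1+o(1)$ in the number of vertices whenever $n/r\to\infty$, however fast $r$ grows.

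Apart from \cite{AH}, the conjecture is known in odd dimensions $3$ and $5$, by work of Gal \cite{Gal} and Zheng \cite{Zh1,Zh2}. The recent paper \cite{DL} records it as open in most dimensions. The classical bounds that hold for all $r$ and $n$ are Stanley's upper bound theorem \cite{StBook} and the Tur\'an-type bound of Zykov \cite{Zyk} and Frohmader \cite{Fro}. For the number of facets they give roughly $n^r/r!$ and $(n/2r)^{2r}$, against the conjectured $(n/r)^r$.

We emphasize what is not achieved. We do not prove the exact conjecture for unevenly covered spheres, we do not treat the rounding when $r\nmid n$, and we do not bound the $\gamma$-vector. Section~\ref{sec:conj} isolates the inequality that would remove the covering hypothesis.

\section{Preliminaries}

Our general reference is \cite{StBook}. Fix a field $\kk$, which we may assume infinite. All homology has coefficients in $\kk$. A complex of dimension $d-1$ is a \emph{homology manifold} if the link of every nonempty face $\sigma$ has the homology of $S^{d-1-|\sigma|}$. It is a \emph{homology sphere} if this also holds for $\sigma=\emptyset$.

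We write $c_k=f_{k-1}$ for the number of faces with $k$ vertices. For a complex $K$ of dimension $d-1$ put
\[
f(K)=\sum_kc_kx^k=\sum_{i=0}^dh_ix^i(1+x)^{d-i},\qquad h(K)=\sum_ih_it^i .
\]
If $K$ is Cohen--Macaulay, then $h(K)$ is the Hilbert series of the face ring $\kk[K]$ modulo a linear system of parameters. For a homology sphere we have $h_i=h_{d-i}\ge0$.

\subsection{The $\nu$-vector}

Substituting $x(1+x)$ is a classical way of solving the Dehn--Sommerville relations. Throughout the paper
\[
y=x(1+x),
\]
and $\cP$ is the set of polynomials in $y$ with nonnegative coefficients. Note that $(1+2x)^2=1+4y\in\cP$.

\begin{lem}\label{lem:fib}
For $m\ge1$ the polynomials
\[
(1+x)^m+(-x)^m\qquad\text{and}\qquad\frac{(1+x)^m-(-x)^m}{1+2x}
\]
lie in $\cP$. Their degrees in $y$ are $\lfloor m/2\rfloor$ and $\lfloor(m-1)/2\rfloor$ respectively.
\end{lem}

\begin{proof}
The roots of $z^2=z+y$ are $1+x$ and $-x$. Hence both sequences satisfy $p_{m+1}=p_m+yp_{m-1}$. The initial values $(p_0,p_1)$ are $(2,1)$ and $(0,1)$.
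\end{proof}

\begin{lem}\label{lem:nu}
\begin{enumerate}
\item If $K$ is a homology $2r$-sphere, then $f(K)=(1+2x)\nu(y)$ for some $\nu\in\cP$ of degree at most $r$.
\item Let $M$ be a homology $(2r-1)$-manifold, and write $f(\lk v)=(1+2x)\nu^v(y)$ for each vertex $v$. Then $f(M)=\nu(y)$ for some $\nu\in\cP$ of degree at most $r$, and
\begin{equation}\label{eq:sum}
(k+1)\nu_{k+1}=\sum_v\nu^v_k\qquad\text{for all }k\geq 0.
\end{equation}
\end{enumerate}
Here $\nu_k$ and $\nu_k^v$ denote the coefficients of $y^k$.
\end{lem}

\begin{proof}
(1) Pairing $h_i$ with $h_{2r+1-i}$ gives
\[
f(K)=\sum_{i\le r}h_iy^i\bigl((1+x)^{2r+1-2i}+x^{2r+1-2i}\bigr).
\]
The exponents are odd, so Lemma~\ref{lem:fib} applies.

(2) We have $\frac{d}{dx}f(M)=\sum_vf(\lk v)=\frac{dy}{dx}\sum_v\nu^v(y)$. Integrating gives the statement.
\end{proof}

In case (2), comparing coefficients gives
\begin{equation}\label{eq:cnu}
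c_k=\sum_{j\le r}\binom{j}{k-j}\nu_j .
\end{equation}
In particular $\nu_0=1$, $\nu_1=n$, $\nu_r=f_{2r-1}$ and $\nu_{r-1}=f_{2r-3}-\binom r2f_{2r-1}$. Moreover $2\nu^v_{r-1}$ is the number of facets through $v$. For $\J_r(rb)$ we have $\nu=(1+by)^r$.

The following statement compares $\nu_k$ with the number of $k$-cliques in a complete $r$-partite graph, in the manner of the chain of inequalities considered in \cite{AH}. It implies the inequality in Theorem~\ref{thm:main}.

\begin{thm}[Main theorem, $\nu$-formulation]\label{thm:nu}
Let $\Delta$ be a flag homology $(2r-1)$-sphere and let $b=2\tau^*(\Delta)$. Then
\[
1\ge\frac{\nu_1}{\binom r1b}\ge\frac{\nu_2}{\binom r2b^2}\ge\dots\ge\frac{\nu_r}{\binom rrb^r}.
\]
\end{thm}

\subsection{Properties of flag homology spheres}

Let $\Delta$ be a flag homology sphere. Links in $\Delta$ are induced subcomplexes, and are again flag homology spheres. For a vertex $v$ let $Z_v$ be the set of vertices other than $v$ that are not adjacent to $v$, and put $z_v=|Z_v|$. We also write $Z_v$ for the subcomplex induced on this set.

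We use one consequence of Alexander duality \cite{Mun}: if a set of vertices induces an acyclic subcomplex of a homology sphere, then so does its complement. A vertex together with its neighbours induces a cone. Therefore $Z_v$ is acyclic, and in particular nonempty and connected. It follows that
\[
\kappa_v:=f_1(Z_v)-z_v+1\ge0,
\]
with equality exactly when $Z_v$ is a tree.

The next two lemmas serve for the equality cases. The first is a form of Goodman's identity \cite{Good}.

\begin{lem}\label{lem:goodman}
For a flag homology $(2r-1)$-sphere with $n$ vertices,
\[
\sum_v(z_v+3)=n^2-2\nu_2,\qquad\sum_v\bigl((z_v+3)^2+\kappa_v\bigr)=n^3-3n\nu_2+3\nu_3 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:cnu} we have $c_2=\nu_2+n$ and $c_3=\nu_3+2\nu_2$. Since $z_v+3=n+2-\deg v$, the first identity follows.

An edge $uw$ lies in $Z_v$ for exactly $n-\deg u-\deg w+f_0(\lk uw)$ vertices $v$. Hence
\begin{align*}
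\sum_vf_1(Z_v)&=nc_2-\sum_v(\deg v)^2+3c_3,\\
\sum_v(z_v+3)^2&=n(n+2)^2-4(n+2)c_2+\sum_v(\deg v)^2,\\
\sum_v(1-z_v)&=2c_2-n^2+2n .
\end{align*}
These three expressions add up to $n^3+3n^2+6n-(3n+6)c_2+3c_3=n^3-3n\nu_2+3\nu_3$.
\end{proof}

\begin{lem}\label{lem:trees}
If every $Z_v$ is a tree, then $\Delta$ is a join of cycles and copies of $S^0$.
\end{lem}

\begin{proof}
If no $Z_v$ has an edge, then every vertex has exactly one non-neighbour, and $\Delta$ is a join of copies of $S^0$. Otherwise there is an edge $e=vw$ for which $Y=Z_v\cap Z_w$ is nonempty. Each $u\in Y$ is adjacent to every vertex $p$ of $\lk e$, since otherwise $vwp$ would be a triangle in $Z_u$.

Let $\rho$ be a facet of $\lk e$. Its link is an induced cycle that contains $e$ and all of $Y$. In cyclic order it consists of $v$, $w$, a vertex $w_\rho$, a path with vertex set $Y$, and a vertex $v_\rho$.

The tree $Z_v$ is the disjoint union of the vertex sets $Y$ and $Z_v\cap\lk w$. The first is connected because it is a path. The second is connected because it is the set of non-neighbours of $v$ in the flag homology sphere $\lk w$. So exactly one edge joins the two sets, and $w_\rho$ is its endpoint in $Z_v\cap\lk w$. Thus $w_\rho$ does not depend on $\rho$, and by symmetry neither does $v_\rho$.

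The cycle $C=\lk\rho$ is therefore the same for all $\rho$, and $C*\lk e\subseteq\Delta$. Both complexes are homology spheres of the same dimension, so they are equal. The hypothesis passes to the join factor $\lk e$, and we finish by induction.
\end{proof}

\subsection{Extremal graph theory}

For a flag complex with $n$ vertices and $c_k>0$, let $N_k=(k+1)c_{k+1}/c_k$. This is the average number of common neighbours of a $k$-clique. We need the inequality of Moon and Moser \cite{MM}, and recall its proof.

\begin{lem}\label{lem:mm}
The sequence $(n-N_k)/k$, taken over those $k\ge1$ with $c_k>0$, is nonincreasing.
\end{lem}

\begin{proof}
Let $N(\sigma)$ be the number of common neighbours of a clique $\sigma$, and let $|\sigma|=k\ge2$. A vertex that is not a common neighbour of $\sigma$ is a common neighbour of at most one $(k-1)$-subset of $\sigma$. Hence $\sum_{\rho}N(\rho)\le n+(k-1)N(\sigma)$, where $\rho$ runs over these subsets. Summing over $\sigma$ and applying Cauchy--Schwarz gives
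\[
c_{k-1}N_{k-1}^2\le\sum_{|\rho|=k-1}N(\rho)^2\le c_k\bigl(n+(k-1)N_k\bigr).
\]
Since $c_{k-1}N_{k-1}=kc_k$, this says $kN_{k-1}\le n+(k-1)N_k$, which is the assertion.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:nu}}

Think of $\nu_k$ as counting the $k$-cliques of a hypothetical graph with no $K_{r+1}$, and of $\nu^v_k$ as counting those that lie in the link of $v$. In a join of cycles, such a clique avoids $r-k$ of the cycles, and so it lies in the links of exactly $2(r-k)$ vertices of any facet. We show that the corresponding inequality
\[
\sum_{v\in F}\nu_k^v\le2(r-k)\nu_k
\]
holds for every facet $F$ of every flag homology sphere. Summing it over a fractional cover and comparing with \eqref{eq:sum} bounds $\nu_{k+1}/\nu_k$.

\subsection{Organisation of the paper}

Section~\ref{sec:facet} proves this inequality. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:nikulin}, \ref{thm:uniform} and~\ref{thm:nu}. Open problems are collected in Section~\ref{sec:conj}.

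\section{Analysis of a sphere relative to a facet}\label{sec:facet}

Let $\Delta$ be a flag homology $(d-1)$-sphere and fix a facet $F$. For $S\subseteq F$ let $\Gamma_S$ be the subcomplex induced on the vertices outside $F$ that are adjacent to every vertex of $F\setminus S$. Equivalently, $\Gamma_S$ arises from the sphere $\lk(F\setminus S)$ by deleting the vertices of its facet $S$. In particular $\Gamma_\emptyset=\{\emptyset\}$.

The complexes $\Gamma_S$ come from Athanasiadis's description of $\Delta$ as a subdivision of the boundary of a cross-polytope \cite{Ath}, and the polynomials $\ell_S$ below are Stanley's local $h$-polynomials \cite{StLoc}. Lemmas~\ref{lem:cm}--\ref{lem:decomp} are essentially contained in those two papers, and we prove them in the form needed here. Linear forms supported on non-neighbourhoods were also used in \cite{CCV}. The new step is Lemma~\ref{lem:facet}.

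\begin{lem}\label{lem:cm}
The complex $\Gamma_S$ is Cohen--Macaulay of dimension $|S|-1$.
\end{lem}

\begin{proof}
Replacing $\Delta$ by $\lk(F\setminus S)$, we may assume $S=F$. Let $\sigma\in\Gamma_F$. Its link in $\Gamma_F$ arises from the homology sphere $\lk_\Delta\sigma$ by deleting the vertices of a possibly empty face. So it is either that sphere or, by Alexander duality, acyclic.

If $\sigma$ is maximal, then its link is $\{\emptyset\}$, which is not acyclic. Hence $|\sigma|=d$. Reisner's criterion now applies.
\end{proof}

Define
\[
\ell_S(t)=\sum_i\ell_{S,i}t^i=\sum_{U\subseteq S}(-1)^{|S\setminus U|}h(\Gamma_U),
\qquad\text{so that}\qquad h(\Gamma_S)=\sum_{U\subseteq S}\ell_U .
\]

\begin{lem}\label{lem:pos}
All the numbers $\ell_{S,i}$ are nonnegative.
\end{lem}

\begin{proof}
Again we may assume $S=F$. For $T\subseteq F$ put $R_T=\kk[\Gamma_{F\setminus T}]$. For $v\in F$ let $\theta_v$ be a generic linear combination of the variables indexed by $Z_v$. It vanishes in $R_T$ when $v\in T$.

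We first check that $(\theta_v)_{v\notin T}$ is a system of parameters for $R_T$. Let $\rho$ be a face of $\Gamma_{F\setminus T}$. The set $\rho\cup\{v\in F:\rho\cap Z_v=\emptyset\}$ is a clique, so it has at most $d$ elements. Hence $\rho$ meets at least $|\rho|$ of the sets $Z_v$, and all of these have $v\notin T$. By Hall's theorem, the coefficient matrix of $(\theta_v)_{v\notin T}$ restricted to any face has rank equal to the size of that face. This is the Kind--Kleinschmidt criterion for a system of parameters \cite[Section III.2]{StBook}.

By Lemma~\ref{lem:cm} these forms are a regular sequence. So $\bar R_T=R_T/(\theta_v:v\in F)$ has Hilbert series $h(\Gamma_{F\setminus T})$.

The restriction maps, with the usual signs, make $C^p=\bigoplus_{|T|=p}R_T$ and $\bar C^p=\bigoplus_{|T|=p}\bar R_T$ into cochain complexes.

\begin{claim*}
$H^p(\bar C)=0$ for $p\ge1$.
\end{claim*}

The claim proves the lemma, because $\ell_F$ is then the Hilbert series of $H^0(\bar C)$. We prove it by induction on $d$, for all forms $\theta_v$ with the support and parameter properties above. The case $d=0$ is trivial.

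In a multidegree with support $\sigma$, the complex $C$ is the augmented cochain complex of the simplex $\{v\in F:\sigma\cap Z_v=\emptyset\}$. So $H^p(C)=0$ for $p\ge1$. Tensor $C$ with the Koszul complex on $(\theta_v)_{v\in F}$, and give the term in position $p$ and Koszul degree $j$ the total degree $p-j$. The total complex is quasi-isomorphic to the Koszul complex of $H^0(C)$, so it has no cohomology in positive degrees.

Now take Koszul homology first. The forms indexed by $T$ vanish on $R_T$ and the others form a regular sequence. Hence the $j$th Koszul homology of $R_T$ is a direct sum of copies of $\bar R_T$, one for each $U\subseteq T$ with $|U|=j$, compatibly with restriction. Row $j$ of the first page is therefore the direct sum, over $|U|=j$, of the complexes $\bigoplus_{T\supseteq U}\bar R_T$.

Each of these is the complex $\bar C$ of the sphere $\lk U$ with its facet $F\setminus U$, shifted to start in position $j$. By induction, $E_2^{p,j}=0$ whenever $j\ge1$ and $p\ne j$. For $q\geq 2$ the differential $d_q$ maps position $(p,j)$ to $(p+q,j+q-1)$. Hence no nonzero differential enters or leaves $E_2^{p,0}=H^p(\bar C)$. For $p\ge1$ this group lies in positive total degree, so it vanishes.
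\end{proof}

Put $L_S(x)=\sum_i\ell_{S,i}\,x^i(1+x)^{|S|-i}$.

\begin{lem}\label{lem:decomp}
For every $S\subseteq F$,
\begin{equation}\label{eq:decomp}
f\bigl(\lk(F\setminus S)\bigr)=\sum_{U\subseteq S}(1+2x)^{|S\setminus U|}L_U .
\end{equation}
Moreover $\ell_{S,i}=\ell_{S,|S|-i}$ for all $i$.
\end{lem}

\begin{proof}
A face of $\lk(F\setminus S)$ is the union of a set $T\subseteq S$ and a face of $\Gamma_{S\setminus T}$. Therefore
\[
f\bigl(\lk(F\setminus S)\bigr)=\sum_{T\subseteq S}x^{|T|}f(\Gamma_{S\setminus T})
=\sum_{T\subseteq S}x^{|T|}\sum_{U\subseteq S\setminus T}(1+x)^{|S|-|T|-|U|}L_U .
\]
Summing over $T$ for fixed $U$ gives \eqref{eq:decomp}.

In terms of $h$-polynomials, \eqref{eq:decomp} reads $h(\lk(F\setminus S))=\sum_{U\subseteq S}(1+t)^{|S\setminus U|}\ell_U$. The left side is palindromic of degree $|S|$, so the symmetry of $\ell_S$ follows by induction on $|S|$.
\end{proof}

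\begin{lem}[Facet inequality]\label{lem:facet}
Let $\Delta$ be a flag homology $(2r-1)$-sphere and let $F$ be a facet. Then
\begin{equation}\label{eq:facet}
\sum_{v\in F}\nu^v_k\le2(r-k)\nu_k\qquad\text{for }0\le k\le r-1 .
\end{equation}
If equality holds for $k=r-1$, then it holds for all $k$.
\end{lem}

The case $k=1$ is the bound on the sum of the degrees in a facet that Zheng used in \cite{Zh1}.

\begin{proof}
Put $d=2r$. We must study the coefficients of
\[
\Theta(y)=d\,\nu-2y\frac{d\nu}{dy}-\sum_{v\in F}\nu^v .
\]
For a polynomial $p(x)$ and an integer $e$, define
\[
D_ep=e(1+2x)p-2y\frac{dp}{dx}.
\]
Since $dy/dx=1+2x$, we have
\begin{equation}\label{eq:theta}
(1+2x)\Theta=D_df(\Delta)-\sum_{v\in F}f(\lk v).
\end{equation}
These operators obey the product rule $D_{e+e'}(pq)=q\,D_ep+p\,D_{e'}q$, and
\[
D_1x=-x,\qquad D_1(1+x)=1+x,\qquad D_1(1+2x)=1 .
\]
Apply $D_d$ to the expression \eqref{eq:decomp} for $f(\Delta)$. Writing $s=|S|$, we get
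\[
D_df(\Delta)=\sum_{S\subseteq F}(d-s)(1+2x)^{d-s-1}L_S+\sum_{S\subseteq F}(1+2x)^{d-s}D_sL_S .
\]
By \eqref{eq:decomp} for the sets $F\setminus\{v\}$, the first sum equals $\sum_{v\in F}f(\lk v)$, so it cancels in \eqref{eq:theta}. For the second sum, the symmetry of $\ell_S$ gives
\[
D_sL_S=\sum_i(s-2i)\ell_{S,i}\,x^i(1+x)^{s-i}
=\sum_{i<s/2}(s-2i)\ell_{S,i}\,y^i\bigl((1+x)^{s-2i}-x^{s-2i}\bigr).
\]
Hence
\begin{equation}\label{eq:thetaexp}
\Theta=\sum_{S\subseteq F}\ \sum_{i<s/2}(s-2i)\,\ell_{S,i}\,y^iP_{s,i},
\end{equation}
where
\[
P_{s,i}=(1+2x)^{d-s-1}\bigl((1+x)^{s-2i}-x^{s-2i}\bigr).
\]
If $s$ is odd, then $P_{s,i}$ is $(1+4y)^{(d-s-1)/2}$ times the first polynomial of Lemma~\ref{lem:fib}, with $m=s-2i$. If $s$ is even, it is $(1+4y)^{(d-s)/2}$ times the second one. In both cases $P_{s,i}\in\cP$, and its degree in $y$ is exactly $r-1-i$.

By Lemma~\ref{lem:pos}, every term of \eqref{eq:thetaexp} lies in $\cP$. This proves \eqref{eq:facet}. Every nonzero term has a positive coefficient at $y^{r-1}$, so if that coefficient of $\Theta$ is zero then $\Theta=0$.
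\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
Let $(w_F)$ be a fractional cover of total weight $b/2$, and let $0\le k\le r-1$. The numbers $\nu^v_k$ are nonnegative. So \eqref{eq:sum} and Lemma~\ref{lem:facet} give
\begin{equation}\label{eq:step}
(k+1)\nu_{k+1}=\sum_v\nu^v_k\le\sum_Fw_F\sum_{v\in F}\nu^v_k\le b(r-k)\nu_k .
\end{equation}
The numbers $\binom rkb^k$ satisfy the same recursion with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:nu} gives $\nu_k\le\binom rkb^k$ for all $k$. By \eqref{eq:cnu} this yields $f_i(\Delta)\le\varphi_i(r,b)$. The sphere $\J_r(rb)$ is vertex-transitive, so its covering number is $b/2$, and it attains every bound.

Conversely, suppose that equality holds for some $i\ge1$. Put $j=\min(i+1,r)\ge2$. The number $\nu_j$ has a positive coefficient in the expression \eqref{eq:cnu} for $f_i$, so $\nu_j=\binom rjb^j$. Theorem~\ref{thm:nu} then gives
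\[
n=rb,\qquad\nu_2=\binom r2b^2,\qquad\nu_3\le\binom r3b^3 ,
\]
where both sides of the last inequality are zero if $r=2$. Substituting into Lemma~\ref{lem:goodman}, we obtain
\[
\sum_v\bigl((z_v+3-b)^2+\kappa_v\bigr)=3\Bigl(\nu_3-\binom r3b^3\Bigr)\le0 .
\]
So every $Z_v$ is a tree with $b-3$ vertices. In particular $b$ is an integer.

By Lemma~\ref{lem:trees}, $\Delta$ is a join of cycles and copies of $S^0$. A vertex of a factor that is an $m$-cycle has $z_v=m-3$, and a vertex of a factor $S^0$ has $z_v=1$. Since $S^0*S^0$ is a $4$-cycle, it follows that $\Delta\cong\J_r(rb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nikulin}]
Let $t_v=2\nu^v_{r-1}$ be the number of facets through $v$, so that $\sum_vt_v=2r\nu_r$. Sum \eqref{eq:facet} with $k=r-1$ over all $\nu_r$ facets and apply Cauchy--Schwarz:
\[
\frac{(2r\nu_r)^2}{2n}\le\frac12\sum_vt_v^2\le2\nu_{r-1}\nu_r .
\]
Thus $r^2\nu_r\le n\nu_{r-1}$. This is the stated inequality, because $\nu_{r-1}=f_{2r-3}-\binom r2f_{2r-1}$. The average length of the links in question is $\binom{2r}{2}f_{2r-1}/f_{2r-3}$, which gives the second formulation.

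If $r\mid n$, then $\J_r(n)$ attains equality. Conversely, suppose that equality holds. Then all $t_v$ are equal, and \eqref{eq:facet} is tight for $k=r-1$ at every facet. By Lemma~\ref{lem:facet} it is tight for every $k$. So \eqref{eq:step} is an equality for the uniform cover, with $b=n/r=2\tau^*(\Delta)$. Hence $\nu=(1+by)^r$, and the equality case of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:nu} we have $f(M)=(1+2x)^e\,\nu(y)$, where $e\in\{0,1\}$ and $\nu\in\cP$ has degree at most $r$. In particular $\nu_k\le c_k$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
c_k\le\binom rk(\lambda b)^k\qquad\text{for }1\le k\le r .
\end{equation}

Put $m=\lfloor r/\sqrt b\rfloor$ and $q=r+m$. For $j\le r$ and $l=q-j\ge m$, the coefficient of $x^{q}$ in $(1+2x)^ey^j$ is at least $\binom jl$. The coefficient of $x^{q+1}$ is
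\[
\binom j{l+1}+2e\binom jl\le\Bigl(\frac{r-m}{m+1}+2\Bigr)\binom jl .
\]
Hence $c_{q+1}\le\bigl(\frac{r-m}{m+1}+2\bigr)c_q$. Using $(q+1)(r-m)\le q(r+1)$ and $m+1>r/\sqrt b$, we get
\[
\frac{N_q}{q}\le\frac{r+1}{m+1}+4\le2\sqrt b+4 .
\]
Also $n/q\ge b(1-m/r)\ge b-\sqrt b$. Since $b>16$, it follows that $(n-N_q)/q\ge b(1-\varepsilon)$. Lemma~\ref{lem:mm} now gives
\[
N_i\le b\,(r-i+\varepsilon i)\qquad\text{for }0\le i\le r,
\]
the case $i=0$ being $N_0=n$. Therefore
\[
c_k=\frac{N_0N_1\cdots N_{k-1}}{k!}\le\binom rkb^k\prod_{i=0}^{k-1}\Bigl(1+\frac{\varepsilon i}{r-i}\Bigr).
\]
The factors in the product increase with $i$, so their geometric mean is largest for $k=r$. In that case its logarithm is
\[
\frac1r\sum_{j=1}^r\log\Bigl(1+\varepsilon\,\frac{1-j/r}{j/r}\Bigr)
\le\int_0^1\log\Bigl(1+\varepsilon\,\frac{1-z}z\Bigr)dz=\frac{\varepsilon\log(1/\varepsilon)}{1-\varepsilon}=\log\lambda .
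\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Conjectures}\label{sec:conj}

The covering hypothesis in Corollary~\ref{cor:main} could be dropped if the $\nu$-vector satisfied the Moon--Moser inequalities.

\begin{conjecture}\label{conj:mm}
For every flag homology $(2r-1)$-sphere with $n$ vertices and $2\le k\le r$,
\[
k^2\nu_k^2\le\nu_{k-1}\bigl(n\nu_k+(k^2-1)\nu_{k+1}\bigr).
\]
\end{conjecture}

Since $\nu_{r+1}=0$, these inequalities imply $(k+1)\nu_{k+1}\le\frac nr(r-k)\nu_k$ for all $k$, by the rearrangement used in Lemma~\ref{lem:mm}. They would therefore give $f_i\le\varphi_i(r,n/r)$ for all flag homology spheres.

The two extreme cases are proved above. The case $k=r$ is Theorem~\ref{thm:nikulin}, and the case $k=2$ follows from Lemma~\ref{lem:goodman} by Cauchy--Schwarz. For $r\le3$ there are no other cases, so we recover the face number bounds of Gal and Zheng for spheres of dimensions $3$ and $5$, up to rounding. The first missing case is $k=3$, $r=4$.

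A proof of the conjectured bound for all $n$ has to use more than the pseudomanifold property. There is a flag torus with $12$ vertices \cite{Bib}, and it has $24$ triangles. The join of two copies is a flag $5$-pseudomanifold with $24$ vertices and $576$ facets, while $\J_3(24)$ has $512$. Our proof of Lemma~\ref{lem:facet} uses that $\Delta$ is a homology sphere, through Lemmas~\ref{lem:cm} and~\ref{lem:decomp}, and does not cover manifolds.

\begin{problem}
Does Lemma~\ref{lem:facet}, and with it Theorem~\ref{thm:main}, hold for flag homology manifolds of odd dimension?
\end{problem}

An intermediate step between Theorem~\ref{thm:uniform} and the full conjecture would be the following.

\begin{problem}
Is there an absolute constant $C$ such that $f_i(\Delta)\le f_i(\J_r(n+Cr))$ for every flag homology $(2r-1)$-sphere $\Delta$ with $n$ vertices?
\end{problem}

\end{document}
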